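\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\car}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Def}{Definition}[section]
\title{The in-band behavior of the surfacic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study the discrete Anderson model with disorder on a sublattice, at energies inside the spectrum of the bulk operator. The dimensions and the strength of the disorder are arbitrary, and the single site law is H\"older continuous. We prove a limiting absorption principle on the whole surface, with a stationary weight whose tail is at most log-normal. Three results follow. Away from the van Hove energies, the density of surface states, a priori only a distribution, is a continuous function. The time averaged probability of finding the particle on the surface decays with an exponent that depends only on the codimension; for a hyperplane, it is $3$. Finally, waves guided by the surface up to an error $\eps$ have density at most $\exp(-c\ln^2\eps)$, and this is sharp in the plane.
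\end{abstract}
\setcounter{section}{-1}
\maketitle

\section{Introduction}
Split $\Z^d=\Z^{d_1}\times\Z^{d_2}$ with $d_1,d_2\geq1$. This paper is about the random operator
\[
H_\omega=H+V_\omega\quad\text{on }\ell^2(\Z^d),
\]
whose two terms are as follows.
\begin{itemize}
\item $H$ is the discrete Laplacian, $(Hu)(n)=\frac12\sum_{|n'-n|=1}u(n')$. Its spectrum $[-d,d]$ will be called the band.
\item $V_\omega$ takes the value $\omega_x$ at the point $(x,0)$, $x\in\Z^{d_1}$, and is zero off the surface $\Z^{d_1}\times\{0\}$. The $\omega_x$ are i.i.d. For the moment, one may think of them as uniformly distributed on an arbitrary bounded interval.
\end{itemize}
The two theorems of this introduction hold for every law satisfying assumption (H1) of section~\ref{sec:main}. They require no condition on the dimensions or on the size of the disorder.

The density of surface states is the compactly supported distribution
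\[
(n_s,\varphi)=\esp\,\tr\big(\Pi_1[\varphi(H_\omega)-\varphi(H)]\Pi_1\big),
\]
where $\Pi_1$ projects onto $\ell^2(\{0\}\times\Z^{d_2})$ (see~\cite{EKSS,KK}). Outside the band, $n_s$ is a positive measure and the model behaves like an Anderson model in dimension $d_1$. Kirsch and Klopp~\cite{KK} used this to find Lifshitz tails at the fluctuation edges of the spectrum, and they also studied the stable edges.

Inside the band, waves guided by the surface compete with radiation into the bulk. A constant or periodic potential may guide waves forever, and a random potential imitates such potentials on arbitrarily large regions. The study of this regime goes back to Jak\v{s}i\'c, Molchanov and Pastur~\cite{JMP}. Our aim is to describe it quantitatively.

\subsection{The density of surface states}
Englisch, Kirsch, Schr\"oder and Simon~\cite{EKSS} showed that $n_s$ is a distribution of finite order. Kostrykin and Schrader~\cite{KS} showed that it is the derivative of a locally integrable function. The lack of further regularity is pointed out as an obstacle in~\cite{KK}, where one has to work with primitives of $n_s$.

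Let $\mathcal T_k=\{-k,-k+2,\dots,k\}$ be the set of van Hove energies of the Laplacian on $\Z^k$. We prove
\begin{Th}\label{th:dos}
On $(-d,d)\setminus\mathcal T_d$, the distribution $n_s$ is a continuous function. It is locally of class $C^\beta$ for every $\beta$ with $0<\beta<|d_2-2|/2$.
\end{Th}
\noindent Note that (H1) allows singular laws.

\subsection{The escape from the surface}
Let $\Pi:\ell^2(\Z^d)\to\ell^2(\Z^{d_1})$ be the restriction to the surface. Start a particle at the origin, and select energies in the band with a function $\varphi\in C_0^\infty((-d,d))$, $\varphi\neq0$. The mean probability of finding it anywhere on the surface at time $t$ is
\[
p(t)=\esp\,\|\Pi e^{-itH_\omega}\varphi(H_\omega)\delta_0\|^2 .
\]
\begin{Th}\label{th:escape}
One has
\[
\lim_{T\to+\infty}\frac{1}{\ln T}\,\ln\int_T^{+\infty}p(t)\,dt=-1-|d_2-2| .
\]
\end{Th}
\noindent In this averaged sense, $p(t)$ decays like $t^{-3}$ if $d_2=1$ and like $t^{-d_2}$ if $d_2\geq2$. The exponent depends neither on $d_1$, nor on the energy, nor on the disorder. For comparison, take $d_2=1$. Without potential, $p(t)$ has the averaged decay $t^{-1}$. With a small non-zero constant potential, there are $\varphi$ for which it does not tend to $0$.

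The closest earlier results are due to Jak\v{s}i\'c and Last, for the analogous model on a half-space. When the law has a density, they proved that the spectrum in the band is purely absolutely continuous~\cite{JL1}. In dimension $d=2$, at weak or at strong disorder, they proved that there is no surface spectrum in the band~\cite{JL2}. Schulz-Baldes~\cite{SB} treated $d_2\geq3$ and small $\|V_\omega\|$, where the resolvent is given by a Neumann series. For the general dichotomy between surface states and scattering states, see~\cite{BM}. To our knowledge, no escape rate was known at arbitrary disorder.

\section{The main results}\label{sec:main}
Both theorems come from a resolvent estimate that holds for a larger class of models. Tori carry their Haar measure of mass one, and a function on a torus is identified with the corresponding Fourier multiplier. We assume
\begin{description}
\item[(H0)] $H$ is the multiplier by a real valued, real analytic, even function $h(\theta_1,\theta_2)$ on $\T^{d_1}\times\T^{d_2}$;
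\item[(H1)] the $\omega_x$ are i.i.d.\ and bounded, and there are $C,\kappa>0$ such that $\pro(\omega_0\in\Delta)\leq C|\Delta|^\kappa$ for every interval $\Delta$.
\end{description}
The letters $c$ and $C$ denote positive non-random constants that may change from line to line.

\subsection{The limiting absorption principle}
Let $Z_E$ be the closed set of those $\theta_1$ for which $E$ is a critical value of $h(\theta_1,\cdot)$.
\begin{Def}
An energy $E$ is \emph{radiative} if $Z_E$ has measure zero and $h(\theta_1,\cdot)$ takes the value $E$ for some $\theta_1\notin Z_E$.
\end{Def}
\noindent By Sard's theorem, the first condition holds at every regular value of $h$. For the Laplacian, all the energies in $(-d,d)$ are radiative. Put
\[
G(z)=\Pi(H_\omega-z)^{-1}\Pi^* .
\]
\begin{Th}\label{th:lap}
Assume (H0) and (H1). Let $J$ be a compact set of radiative energies. There is a random variable $K_0(\omega)\geq1$ such that
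\begin{equation}\label{eq:tail}
\pro(K_0>t)\leq Ce^{-c\ln^2t}\qquad(t\geq1)
\end{equation}
and the following holds almost surely. If $K$ is the multiplication by $K_x(\omega)=K_0(\omega_{x+\cdot})$ on $\ell^2(\Z^{d_1})$, then
\[
\|K^{-1}G(z)K^{-1}\|\leq1\qquad\text{for all }z\text{ with }\re z\in J,\ \im z\neq0 .
\]
\end{Th}
\noindent In contrast with the weights of the usual limiting absorption principle, $K^{-1}$ does not decay at infinity. The theorem controls the entire surface at once.

\subsection{Lifshitz tails inside the band}
Let $H$ be the Laplacian. We will see that $M(z)=G(z)^{-1}$ extends to real energies, continuously in norm. A unit vector $\psi$ with $\|M(E)\psi\|\leq\eps$ is a wave of energy $E$ guided by the surface up to an error $\eps$. The density of such waves is
\[
\mathcal N_E(\eps)=\esp\,\langle\delta_0,\car_{[0,\eps]}(|M(E)|)\delta_0\rangle .
\]
\begin{Th}\label{th:lif}
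Assume (H1). Locally uniformly in $E\in(-d,d)$, for $\eps$ small,
\[
\mathcal N_E(\eps)\leq e^{-c\ln^2\eps}.
\]
Suppose moreover that $d_1=d_2=1$, that $E\in(-2,0)$, and that the law of $\omega_0$ has a density bounded below by a positive constant near $-\sqrt{E^2-2E}$. Then $\mathcal N_E(\eps)\geq e^{-C\ln^2\eps}$ for $\eps$ small.
\end{Th}
\noindent So every energy in the band behaves like a fluctuation edge of $|M(E)|$. As the upper bound is deduced from~\eqref{eq:tail}, that estimate cannot be improved in general. Log-normal tails for long-lived states are familiar from mesoscopic physics~\cite{AKL}.

Let us describe the mechanism behind Theorem~\ref{th:lap}. A guided wave solves a Schr\"odinger equation on the surface. It also does not radiate, so its Fourier transform vanishes on an open set. Together, these conditions form an overdetermined system. If the wave is concentrated on $k$ sites, it depends on at most $(1-c)k$ parameters, and it prescribes the potential at all $k$ sites. Hence $ck$ independent random variables must lie in very short intervals. Tur\'an's lemma forces $k\geq c|\ln\eps|$, and each of these coincidences costs roughly a power of $\eps$.

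Passing from a square to an overdetermined random system is also the starting point of the work of Rudelson and Vershynin~\cite{RV} on gaps in eigenvectors of random matrices. Here there is only one random variable per row. We count the coincidences by the compression argument used in scenario optimization~\cite{CC}.

\begin{Rem}
We do not treat laws with atoms. Our constants degenerate at the ends of the band, so we do not prove that $n_s$ is integrable up to $\pm d$. We do not know the true order of $\mathcal N_E(\eps)$ when $d_1\geq2$.
\end{Rem}

\section{A reduced Hamiltonian}
\subsection{The reduction to the surface}
From now on, $\theta$ denotes the variable of $\T^{d_1}$, and $\omega$ also denotes the multiplication by $(\omega_x)_x$. We use the reduction of~\cite{JL1,KK}. For $z=E+i\eta$ with $\eta>0$, put
\[
I(\theta,z)=\int_{\T^{d_2}}\frac{d\theta_2}{h(\theta,\theta_2)-z},\qquad m_z(\theta)=\frac1{I(\theta,z)} .
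\]
The multiplier $I$ equals $\Pi(H-z)^{-1}\Pi^*$. The resolvent identity reads $G=I-I\omega G$, and the Cauchy--Schwarz inequality gives $\eta|I|^2\leq\im I$. Hence
\begin{equation}\label{eq:red}
G(z)=M(z)^{-1},\qquad M(z)=m_z+\omega,\qquad\im m_z\leq-\eta .
\end{equation}
By (H0), $m_z$ is even.

\begin{Le}\label{le:cont}
If $\theta_0\notin Z_E$, then $m_z(\theta)$ continues from $\im z>0$ to a holomorphic function near $(\theta_0,E)$. If, moreover, $h(\theta_0,\cdot)$ takes the value $E$, then $\im m_E(\theta_0)<0$.
\end{Le}
\begin{proof}
Move the contour in $I$ to $\theta_2-it\nabla_{\theta_2}h(\theta_0,\theta_2)$ with $t>0$ small. On the new contour, $h-z$ does not vanish for $(\theta,z)$ near $(\theta_0,E)$, so $I$ continues holomorphically. If the level set $\{h(\theta_0,\cdot)=E\}$ is not empty, then $\im I(\theta_0,E)$ is a positive multiple of the integral of $|\nabla_{\theta_2}h|^{-1}$ over it. Otherwise, $h(\theta_0,\cdot)-E$ has a constant sign. In both cases, $I(\theta_0,E)\neq0$.
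\end{proof}

\subsection{An overdetermined system}
Fix a radiative energy $E_0$. The singularities of $m_{E_0}$ make its kernel decay slowly. We remove them with a cut-off, which discards fewer equations than the absence of radiation provides.

Choose even functions $\chi,\alpha:\T^{d_1}\to[0,1]$ of Gevrey class $3/2$ (see~\cite[sections 1.4 and 8.4]{Ho}), both supported off $Z_{E_0}$, as follows.
\begin{itemize}
\item $\im m_{E_0}<0$ on $\supp\chi$, and $\chi=1$ on a cube of measure $\sigma\in(0,1)$.
\item $\alpha=1$ on $\supp\chi$, and the set $\{\alpha=1\}$ has measure at least $1-\sigma/4$.
\end{itemize}
Put $u_E=\re m_E$ on $\supp\alpha$. By Lemma~\ref{le:cont} and~\eqref{eq:red}, there are a compact interval $J_0$ centered at $E_0$ and $\eta_0>0$ such that
\begin{equation}\label{eq:dom}
\chi^2+|\alpha(u_E-m_z)|^2\leq C|\im m_z|\qquad(E\in J_0,\ 0<\eta\leq\eta_0).
\end{equation}
Indeed, on $\supp\alpha$, the function $m_z$ is bounded and $|u_E-m_z|\leq C\eta+|\im m_z|\leq C|\im m_z|$. On pairs $(\psi,\phi)\in\ell^2(\Z^{d_1};\C^2)$, define the multiplier
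\[
T_E=\begin{pmatrix}\alpha u_E&\alpha\\ \chi&0\end{pmatrix},\qquad E\in J_0 .
\]
Its kernel is real. This kernel and its derivative in $E$ are $O(e^{-c|x|^{2/3}})$, uniformly in $E$. Set
\[
w(x)=e^{-\gamma|x|^{1/2}},\qquad\widetilde T_E=wT_Ew^{-1}.
\]
As $|w(x)/w(y)-1|\leq e^{\gamma|x-y|^{1/2}}-1$, the Schur test shows that $\widetilde T_E$ is bounded and Lipschitz continuous in $E$. It also shows that $\|\widetilde T_E-T_E\|\to0$ as $\gamma\to0$, uniformly in $E$. We fix $\gamma$ in the next lemma.

\begin{Le}\label{le:dim}
One can choose $\gamma>0$ with the following property. For $E\in J_0$ and $B\subset\Z^{d_1}$ finite, there is a non-random subspace $X(E,B)$ of $\ell^2(B;\R^2)$, of dimension at most $(1-\sigma/2)|B|$, such that
\[
\operatorname{dist}(F,X(E,B))\leq C\|\widetilde T_EF\|\qquad\text{for all }F\in\ell^2(B;\R^2).
\]
The constant does not depend on $E$ or $B$.
\end{Le}
\begin{proof}
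Define an orthogonal projection $P(\theta)$ of $\C^2$ as follows. It is the identity where $\chi=1$, the projection onto $(u_E(\theta),1)$ on the rest of $\{\alpha=1\}$, and zero elsewhere. Then $|T_E(\theta)v|\geq c_1|P(\theta)v|$ for some $c_1>0$, and
\[
\int\tr(1-P(\theta))\,d\theta=1-|\{\chi=1\}|+|\{\alpha\neq1\}|\leq1-3\sigma/4 .
\]
Put $c_0=c_1\sqrt\sigma/4$, and choose $\gamma$ so that $\|\widetilde T_E-T_E\|\leq c_0$. Let $X(E,B)$ be spanned by the eigenvectors of the real symmetric matrix $\car_B\widetilde T_E^*\widetilde T_E\car_B$ with eigenvalues at most $c_0^2$. The distance estimate holds with $C=1/c_0$.

A unit vector $F\in X(E,B)$ satisfies $\|T_EF\|\leq2c_0$, hence $\langle F,(1-P)F\rangle\geq1-\sigma/4$. Summing over an orthonormal basis, we get
\[
(1-\sigma/4)\dim X(E,B)\leq\tr(\car_B(1-P)\car_B)\leq(1-3\sigma/4)|B| .
\]
This implies the bound on the dimension.
\end{proof}

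Next, we show that a wave that does not radiate occupies many sites. We use Tur\'an's lemma in the following form~\cite{Na}: if $q(t)=\sum_{j=1}^kc_je^{in_jt}$ with distinct integers $n_j$, and if $\Delta$ is an arc, then $\sum_j|c_j|\leq(C/|\Delta|)^{k-1}\sup_\Delta|q|$. Apply it to one variable after the other. It shows that the coefficients of a trigonometric polynomial on $\T^{d_1}$ with $k$ terms are bounded by $C^k$ times its supremum on a fixed cube.

\begin{Le}\label{le:turan}
Let $f$ be finitely supported, and suppose that $\|w\chi w^{-1}f\|\leq\vartheta$ with $\vartheta>0$. Put $A=\{x:|f(x)|\geq\vartheta\}$. Then $\|f\|_\infty\leq C^{1+|A|}\vartheta$.
\end{Le}
\begin{proof}
Pick a sequence $\varkappa$ with $\varkappa(0)=1$ whose Fourier transform is of Gevrey class $3/2$ and has small support around $0$. Pick a cube $Q$ such that $\chi=1$ on $Q-\supp\hat\varkappa$. The sequence $\varkappa/w$ is summable.

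Let $|f|$ be maximal at $x_0$. We may assume $x_0\in A$. Put
\[
v=w(x_0)f/w,\qquad g=\varkappa(\cdot-x_0)\,v .
\]
Then $g(x_0)=f(x_0)$. Since $w(x_0)/w(y)\leq1/w(y-x_0)$, we have
\[
|v(y)|\leq\frac{|f(y)|}{w(y-x_0)},\qquad|(\chi v)(y)|\leq\frac{\vartheta}{w(y-x_0)} .
\]
On $Q$, the Fourier transforms of $g$ and of $\varkappa(\cdot-x_0)\,\chi v$ coincide. So $|\hat g|\leq C\vartheta$ on $Q$. We also have $\sum_{y\notin A}|g(y)|\leq C\vartheta$. Thus the Fourier transform of $\car_Ag$ is at most $C\vartheta$ on $Q$, and Tur\'an's lemma bounds its coefficient $f(x_0)$.
\end{proof}

\section{The proof of Theorem~\ref{th:lap}}
\subsection{A finite volume estimate}
For an integer $\ell$, let $\Lambda_\ell=[-\ell^3,\ell^3]^{d_1}\cap\Z^{d_1}$. Call $\omega$ \emph{$\ell$-good} if
\[
\|\widetilde T_E(f,\omega f)\|\geq e^{-\ell}\|f\|\qquad\text{for all }E\in J_0\text{ and }f\in\ell^2(\Lambda_\ell).
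\]
\begin{Pro}\label{pro:good}
For $\ell$ large, $\omega$ is $\ell$-good with probability at least $1-e^{-c\ell^2}$.
\end{Pro}
\noindent The randomness enters through the following lemma, which is proved in the appendix.
\begin{Le}\label{le:comp}
Let $A\subset\Z^{d_1}$ be finite. Let $X$ be a real vector space with $\dim X\leq|A|$, and let $(p_x,q_x)_{x\in A}$ be non-random linear forms on $X$. For $\delta$ small, the probability that some $\xi\in X$ satisfies
\[
|p_x(\xi)|\geq1\quad\text{and}\quad|q_x(\xi)-\omega_xp_x(\xi)|\leq\delta\qquad\text{for all }x\in A
\]
is at most $4^{|A|}(C\delta^\kappa)^{|A|-\dim X}$.
\end{Le}

\begin{proof}[Proof of Proposition~\ref{pro:good}]
Put $N=|\Lambda_\ell|\leq(3\ell^3)^{d_1}$. Assume that $\omega$ is not $\ell$-good. As $\widetilde T_E$ is real, there are $E\in J_0$ and a real unit vector $f\in\ell^2(\Lambda_\ell)$ such that $F=(f,\omega f)$ satisfies $\|\widetilde T_EF\|\leq e^{-\ell}$. Replacing $E$ by a point $E'$ of a fixed $e^{-\ell}$-net of $J_0$, we get $\|\widetilde T_{E'}F\|\leq Ce^{-\ell}$.

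\smallskip
\emph{Choice of two level sets.} Define
\[
\vartheta_0=e^{-\ell/4},\qquad\vartheta_j=\vartheta_{j-1}e^{-\ell/(8j^2)},\qquad A_j=\{x:|f(x)|\geq\vartheta_j\}.
\]
All the $\vartheta_j$ are larger than $e^{-\ell/2}$. The second component of $\widetilde T_EF$ is $w\chi w^{-1}f$, and $\|f\|_\infty\geq N^{-1/2}$. So Lemma~\ref{le:turan} gives $|A_0|\geq c\ell$.

Let $j\geq1$ be the first index such that $|A_j|\leq(1+\sigma/4)|A_{j-1}|$. Put $A=A_{j-1}$, $B=A_j$ and $k=|A|$. Then
\begin{equation}\label{eq:k}
c\,\ell\,(1+\sigma/4)^{j-1}\leq k\leq N .
\end{equation}
In particular, $j\leq C\ln\ell$.

\smallskip
\emph{Reduction to a subspace of small dimension.} We have $\|F-\car_BF\|\leq C\sqrt N\vartheta_j$, hence $\|\widetilde T_{E'}\car_BF\|\leq C\sqrt N\vartheta_j$. By Lemma~\ref{le:dim}, the vector $\car_BF$ is within $C\sqrt N\vartheta_j$ of some $(p,q)\in X(E',B)$. Moreover,
\[
\dim X(E',B)\leq(1-\sigma/2)(1+\sigma/4)k\leq(1-\sigma/4)k .
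\]
Since $j\leq C\ln\ell$, the ratio $\ell/(j^2\ln N)$ tends to infinity with $\ell$, uniformly in $j$. So, after multiplying $(p,q)$ by $2/\vartheta_{j-1}$, we have for $\ell$ large
\begin{equation}\label{eq:event}
|p(x)|\geq1,\qquad|q(x)-\omega_xp(x)|\leq e^{-\ell/(10j^2)}\qquad(x\in A).
\end{equation}

\smallskip
\emph{The union bound.} Fix $E'$, $j$ and sets $A\subset B\subset\Lambda_\ell$ with $|A|=k$ and $|B|\leq(1+\sigma/4)k$. The space $X(E',B)$ is now non-random. By Lemma~\ref{le:comp}, it contains a solution of~\eqref{eq:event} with probability at most
\[
4^k\big(Ce^{-\kappa\ell/(10j^2)}\big)^{\sigma k/4}.
\]
There are at most $N^{3k}$ pairs $(A,B)$. Using again that $\ell/j^2$ dominates $\ln N$, their total contribution is at most $e^{-ck\ell/j^2}$. The sum over the $k$ allowed by~\eqref{eq:k} is at most
\[
2\exp\big(-c\,\ell^2(1+\sigma/4)^{j-1}/j^2\big)\leq2e^{-c'\ell^2}.
\]
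Finally, there are at most $Ce^\ell\ln\ell$ choices of $(E',j)$.
\end{proof}

\subsection{Construction of the weight}
\begin{Pro}\label{pro:weight}
There is a stationary weight $K\geq1$ satisfying~\eqref{eq:tail} such that, almost surely,
\[
\|K^{-1}\psi\|\leq C\|T_E(\psi,\omega\psi)\|\qquad\text{for all }E\in J_0\text{ and }\psi\in\ell^2(\Z^{d_1}).
\]
\end{Pro}
\begin{proof}
Write $\Psi=(\psi,\omega\psi)$. If $\omega$ is $\ell$-good, apply the definition to $f=\car_{\Lambda_\ell}w\psi$. Since $\widetilde T_E(f,\omega f)=wT_E\Psi-\widetilde T_E\car_{\Lambda_\ell^c}w\Psi$, we get
\[
e^{-\ell}|\psi(0)|\leq\|wT_E\Psi\|+C\|\car_{\Lambda_\ell^c}w\psi\| .
\]
Off $\Lambda_\ell$, one has $w^{1/2}\leq e^{-\gamma\ell^{3/2}/2}$. Hence, for $\ell$ larger than some $\ell_*$,
\begin{equation}\label{eq:local}
e^{-\ell}|\psi(0)|\leq\|wT_E\Psi\|+e^{-2\ell}\|w^{1/2}\psi\| .
\end{equation}

Let $\ell_x$ be the least integer $\geq\ell_*$ such that $\omega_{x+\cdot}$ is $\ell$-good for all $\ell\geq\ell_x$. Define
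\[
\bar\ell_x=\Big\lceil\sup_y\big(\ell_y-\tfrac\gamma4|x-y|^{1/2}\big)\Big\rceil,\qquad K_x=e^{\bar\ell_x}.
\]
By Proposition~\ref{pro:good}, for $t$ large,
\[
\pro(\bar\ell_0>t+1)\leq\sum_y\pro\big(\ell_y>t+\tfrac\gamma4|y|^{1/2}\big)\leq Ce^{-ct^2}.
\]
This is~\eqref{eq:tail}. By construction, $\bar\ell_x\geq\ell_x$ and $K_y\leq eK_x\,w(x-y)^{-1/4}$. Use~\eqref{eq:local} at the site $x$ with $\ell=\bar\ell_x$, and square it. This gives
\[
\frac{|\psi(x)|^2}{K_x^2}\leq2\sum_yw(x-y)^2|T_E\Psi(y)|^2+2e^{2-2\ell_*}\sum_yw(x-y)^{1/2}\,\frac{|\psi(y)|^2}{K_y^2}.
\]
Sum over $x$. As $w^{1/2}$ is summable, the last term is absorbed by the left hand side if $\ell_*$ was chosen large enough.
\end{proof}

\subsection{The resolvent estimate}
Let $z=E+i\eta$ with $E\in J_0$ and $0<\eta\leq\eta_0$. Take $v\in\ell^2(\Z^{d_1})$, and put $g=K^{-1}v$ and $\psi=G(z)g$. By~\eqref{eq:red}, we have $\omega\psi=g-m_z\psi$. Therefore
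\[
T_E(\psi,\omega\psi)=\big(\alpha g+\alpha(u_E-m_z)\psi,\ \chi\psi\big).
\]
As $\omega$ is real and $\im m_z$ has a constant sign,
\[
\langle\psi,|\im m_z|\psi\rangle=|\im\langle\psi,g\rangle|\leq\|K^{-1}\psi\|\,\|v\| .
\]
Proposition~\ref{pro:weight} and~\eqref{eq:dom} now yield
\[
\|K^{-1}\psi\|^2\leq C\|v\|^2+C\|K^{-1}\psi\|\,\|v\| .
\]
So $\|K^{-1}G(z)K^{-1}\|\leq C$. For $\eta>\eta_0$, one has $\|G(z)\|\leq1/\eta_0$. The lower half-plane is reached by taking adjoints.

To conclude, cover $J$ by finitely many intervals $J_0$, take the maximum of the corresponding weights, and multiply it by a large constant. This proves Theorem~\ref{th:lap}.\qed

\section{Lifshitz tails inside the band}
In the rest of the paper, $H$ is the Laplacian. Then
\[
m_z(\theta)=\mu(z-\Phi(\theta)),\qquad\Phi(\theta)=\sum_{j=1}^{d_1}\cos\theta^j ,
\]
where $1/\mu$ is the diagonal Green function of the Laplacian on $\Z^{d_2}$. For $d_2=1$, one has $\mu(\zeta)=-\sqrt{\zeta^2-1}$, with the branch that behaves like $-\zeta$ at infinity. In all cases, $\mu$ is continuous on the closed upper half-plane (Lemma~\ref{le:mu} below). Hence $M(z)$ is norm continuous up to the real axis.

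\subsection{Moments of the resolvent}
The bounded covariant random operators on $\ell^2(\Z^{d_1})$ form a von Neumann algebra with the tracial state $\tau(A)=\esp\langle\delta_0,A\delta_0\rangle$. Put $\|A\|_p=\tau(|A|^p)^{1/p}$. For a multiplier, this is the norm of $L^p(\T^{d_1})$. We use the non-commutative H\"older inequality~\cite{FK}: $\|AB\|_q\leq\|A\|_p\|B\|_{p'}$ when $1/q=1/p+1/p'$.

The expectation of $G(z)$ is translation invariant. Let $g_z(\theta)$ be its symbol.

\begin{Pro}\label{pro:mom}
Let $J\subset(-d,d)$ be compact. For $\re z\in J$, $0<\im z\leq1$ and $1\leq p<\infty$,
\[
\|G(z)\|_p\leq e^{Cp}\qquad\text{and}\qquad\|g_z\|_\infty\leq C .
\]
Moreover, $G(z)$ extends continuously to $\im z=0$ in every norm $\|\cdot\|_p$.
\end{Pro}
\begin{proof}
By~\eqref{eq:tail}, $\esp K_0^{2p}\leq e^{Cp^2}$. Theorem~\ref{th:lap} and H\"older's inequality give
\[
\|\car_{K\leq t}\,G(z)\,\car_{K\leq t}\|_p\leq\|K\car_{K\leq t}\|_{2p}^2\leq e^{Cp},
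\]
and we let $t\to\infty$. For non-random, finitely supported $f$ and $f'$,
\[
|\esp\langle f,G(z)f'\rangle|\leq\esp\big(\|Kf\|\,\|Kf'\|\big)\leq\esp(K_0^2)\,\|f\|\,\|f'\| .
\]
This bounds $g_z$. The last claim follows from $G(z)-G(z')=G(z)(m_{z'}-m_z)G(z')$ and H\"older's inequality.
\end{proof}

\subsection{The proof of Theorem~\ref{th:lif}}
Let $P=\car_{[0,\eps]}(|M(E)|)$, so that $\tau(P)=\mathcal N_E(\eps)$. As $P=G(z)M(z)P$, we have $\|P\|_p\leq e^{Cp}\|M(z)P\|$. Letting $z\to E$, we obtain $\tau(P)\leq(\eps e^{Cp})^p$. The choice $p=|\ln\eps|/(2C)$ gives the upper bound.

We turn to the lower bound, with $d_1=d_2=1$ and $E\in(-2,0)$. The even function $m=m_E$ is real and analytic near $\theta=0$, and $m(0)=\sqrt{E^2-2E}$. Fix $r>0$ small. For $L$ large, put
\[
\psi(x)=e^{-x^2/(2L)}=\int_\R e^{ix\theta}\varrho(\theta)\,d\theta,\qquad\varrho(\theta)=\sqrt{L/2\pi}\;e^{-L\theta^2/2}.
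\]
Then $(m\psi)(x)=\int_\R m(\theta)e^{ix\theta}\varrho(\theta)\,d\theta$. By Plancherel's formula, the region $|\theta|>r$ contributes a sequence of $\ell^2$ norm $O(e^{-cL})$.

In the integral over $[-r,r]$, move the contour to the height $x/L$ if $|x|\leq rL$, and to the height $r\operatorname{sign}x$ otherwise. On the vertical sides $\theta=\pm r+iy$, the integrand is at most $C\sqrt L\,e^{-Lr^2/2}e^{-|xy|/2}$. So these sides also contribute $O(e^{-cL})$ in $\ell^2$. For $|x|>rL$, the horizontal side is $O(e^{-r|x|/2})$. For $|x|\leq rL$, it equals $-v_x\psi(x)$, where
\[
v_x=-\int_{-r}^rm(t+ix/L)\,\varrho(t)\,dt .
\]
The numbers $v_x$ are real, because $m$ is even and real near $0$. If $r$ is small and $L$ is large, they lie well inside the interval around $-m(0)$ on which the density of $\omega_0$ is bounded below.

Hence, with probability at least $e^{-CL^2}$, one has $|\omega_x-v_x|\leq e^{-L}$ for all $|x|\leq rL$. On this event, $\|M(E)\psi\|\leq e^{-cL}\|\psi\|$. Choose $L$ so that $\eps=2e^{-cL}$. On the same event, $\|P\psi\|^2\geq\frac34\|\psi\|^2$. On the other hand, covariance gives $\esp\|P\psi\|^2\leq\|\psi\|_{\ell^1}^2\,\tau(P)$. So $\tau(P)\geq e^{-CL^2}$, which completes the proof.\qed

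\section{The density of surface states and the escape rate}
\subsection{Derivatives of the resolvent}
Put
\[
a=\tfrac12|d_2-2|,\qquad s=a+\tfrac12,
\]
and let $r$ be the least integer larger than $s$. Let $\rho=\rho(\zeta)$ be the distance from $\zeta$ to $\mathcal T_{d_2}$. The next lemma is proved in the appendix.

\begin{Le}\label{le:mu}
The function $\mu$ is continuous on the closed upper half-plane. It continues analytically, without zeros, across $\R\setminus\mathcal T_{d_2}$. On bounded sets, for $j\geq1$ and $\eps>0$,
\[
|\mu^{(j)}|\leq C_{j,\eps}(1+\rho^{a-j-\eps}).
\]
For $\rho$ small, one has $|\ln\mu|\leq C|\ln\rho|$ and $|\mu^{(r)}|\geq c_\eps\rho^{a-r+\eps}$. If $d_2=2$, one also has $|\mu'|\leq C/(\rho\ln^2\rho)$ for $\rho$ small.
\end{Le}

Below, $z=E+i\eta$ with $\eta\to0^+$, and derivatives are taken with respect to $z$. Let $J\subset(-d,d)$ be a compact interval. For a family of operators $A(z)$, write
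\[
\|A\|_{p,J}=\Big(\int_J\|A(E+i\eta)\|_p^p\,dE\Big)^{1/p}.
\]
By Lemma~\ref{le:mu} and Fubini's theorem,
\begin{equation}\label{eq:mj}
\|m^{(j)}\|_{p,J}\leq\eta^{\min(0,\,a-j+1/p)-o(1)} .
\end{equation}
If $J\cap\mathcal T_d=\emptyset$, the same bound holds for $\|m_z^{(j)}\|_p$, uniformly in $E\in J$. Indeed, the points of $E-\mathcal T_{d_2}$ then stay away from $\mathcal T_{d_1}$, the set of critical values of $\Phi$. Near these points, the law of $\Phi$ has a smooth density.

The derivative $G^{(R)}$, $R\geq1$, is a linear combination of products
\[
\Xi=G\,m^{(r_1)}G\cdots m^{(r_k)}G,\qquad r_i\geq1,\quad r_1+\dots+r_k=R .
\]
The only term with $k=1$ is $-Gm^{(R)}G$. Put $t_i=r_i/R$, and let $q\in\{1,2\}$. Apply H\"older's inequality with exponents slightly larger than $q/t_i$ for the factors $m^{(r_i)}$, and with large exponents for the factors $G$. By Proposition~\ref{pro:mom} and~\eqref{eq:mj},
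\begin{equation}\label{eq:prod}
\|\Xi\|_{q,J}\leq\eta^{e_1+\dots+e_k-o(1)},\qquad e_i=\min\Big(0,\ t_i\big(a+\tfrac1q-R\big)+(1-t_i)a\Big).
\end{equation}
If $J\cap\mathcal T_d=\emptyset$, the same bound holds for $\|\Xi\|_q$, uniformly in $E\in J$. It also holds when the first factor $G$ is omitted.

\subsection{The proof of Theorem~\ref{th:dos}}
Let $S(z)$ be the Stieltjes transform of $n_s$. The function $\pi^{-1}\im S(\cdot+i\eta)$ tends to $n_s$ in the sense of distributions. So it suffices to show that $S$ extends, with the stated regularity, to every short compact interval $J\subset(-d,d)\setminus\mathcal T_d$.

With $R_0=(H-z)^{-1}$, the resolvent identity gives
\[
(H_\omega-z)^{-1}-R_0=R_0\Pi^*\,m_z\big(G(z)-m_z^{-1}\big)m_z\,\Pi R_0 .
\]
Take the expectation and the trace over $\{0\}\times\Z^{d_2}$. The operator $\Pi R_0^2\Pi^*$ has the symbol $\partial_zI=-m_z'/m_z^2$, so we obtain
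\begin{equation}\label{eq:S}
S(z)=\int\frac{m_z'}{m_z}\,d\theta-\tau\big(m_z'G(z)\big),\qquad\tau\big(m_z'G(z)\big)=\int m_z'\,g_z\,d\theta .
\end{equation}

The first term is the convolution of $(\ln\mu)'$ with the law of $\Phi$. Split this law into a smooth part and a part supported away from $J-\mathcal T_{d_2}$. The second part contributes an analytic function. In the first part, move all the derivatives onto the smooth density. As $\ln\mu$ is locally integrable, uniformly in $\eta$, the result is smooth up to $J$.

Consider the second term of~\eqref{eq:S}, and assume first that $d_2\neq2$, so that $a>0$. The $r$-th derivative of $m'G$ is a combination of products $\Xi$ with $R=r+1$ and without the first factor $G$. For $q=1$, we have $e_i\geq t_i(a-r)$ in~\eqref{eq:prod}. Hence
\[
\big|\partial_z^r\,\tau(m_z'G(z))\big|\leq\eta^{a-r-o(1)}
\]
uniformly in $E\in J$. By the Hardy--Littlewood lemma (integrate $r$ times along vertical segments), $\tau(m_z'G(z))$ is of class $C^\beta$ up to $J$ for every $\beta<a$.

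Assume now that $d_2=2$. The function $1/(\rho\ln^2\rho)$ is integrable and decreasing near $0$. So the functions $m_z'$ are uniformly integrable on $\T^{d_1}$, and $z\mapsto m_z'$ is continuous in $L^1$ up to $J$. By Proposition~\ref{pro:mom}, $g_z$ is uniformly bounded. It is also continuous in $L^2$ up to $J$, since $\|g_z-g_{z'}\|_2\leq\|G(z)-G(z')\|_2$. Hence $\int m_z'g_z\,d\theta$ is continuous up to $J$.\qed

\subsection{The proof of Theorem~\ref{th:escape}}
We first compute the size of $G^{(r)}$ on any compact interval $J\subset(-d,d)$ of positive length. Use~\eqref{eq:prod} with $q=2$, so that $a+1/q=s$.
\begin{itemize}
\item If $R<r$, then $R\leq s$ and all the $e_i$ vanish. So $\|G^{(R)}\|_{2,J}\leq\eta^{-o(1)}$. This also holds for $R=0$.
\item If $R=r$ and $k=1$, then $e_1=s-r<0$.
\item If $R=r$ and $k\geq2$, then $r\geq2$, hence $a>0$. So $e_i>t_i(s-r)$ for all $i$, and $\sum_ie_i>s-r$.
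\end{itemize}
As $M(z)$ is bounded, $\|Gm^{(r)}G\|_{2,J}\geq c\|m^{(r)}\|_{2,J}$. The intervals $e+(-d_1,d_1)$, $e\in\mathcal T_{d_2}$, cover $(-d,d)$ up to a finite set. So, for one such $e$ and a set of $\theta$ of positive measure, $\Phi(\theta)+e$ lies in the middle half of $J$. Integrate the lower bound of Lemma~\ref{le:mu} over these $\theta$ and over $|E-\Phi(\theta)-e|\leq\eta$. This gives $\|m^{(r)}\|_{2,J}\geq\eta^{s-r+o(1)}$. We conclude that
\begin{equation}\label{eq:Gr}
\|G^{(r)}\|_{2,J}=\eta^{s-r+o(1)}.
\end{equation}

Now put $U(t)=\Pi e^{-itH_\omega}\varphi(H_\omega)\Pi^*$, so that $p(t)=\|U(t)\|_2^2$. Define
\[
Y(z)=\Pi\,\varphi(H_\omega)(H_\omega-z)^{-r-1}\Pi^*=\frac{i^{r+1}}{r!}\int_0^{+\infty}t^re^{itz}U(t)\,dt .
\]
Expand $\varphi$ at $E$ to order $r$, and write $\lambda-E=(\lambda-z)+i\eta$. This gives
\[
\varphi(\lambda)=\sum_{j=0}^rc_j(z)(\lambda-z)^j+O(|\lambda-z|^{r+1}).
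\]
The $c_j$ are bounded and vanish unless $E\in\supp\varphi$, and $c_0=\varphi(E)+O(\eta)$. Hence
\[
Y(z)=\sum_{j=0}^r\frac{c_j(z)}{(r-j)!}\,G^{(r-j)}(z)+O(1)
\]
in operator norm. Also, $Y(z)=O(|E|^{-1})$ for $|E|$ large. Use~\eqref{eq:Gr} on an interval containing $\supp\varphi$, and on an interval where $\varphi$ does not vanish. By Plancherel's formula, we obtain
\begin{equation}\label{eq:lap}
\int_0^{+\infty}t^{2r}e^{-2\eta t}p(t)\,dt=\frac{r!^2}{2\pi}\int_\R\|Y(E+i\eta)\|_2^2\,dE=\eta^{2s-2r+o(1)} .
\end{equation}

With $\eta=1/T$, this gives $\int_T^{2T}p\leq T^{-2s+o(1)}$. Summing over dyadic intervals, we get
\[
\int_T^{+\infty}p(t)\,dt\leq T^{-2s+o(1)},\qquad\int_0^Tt^{2r}p(t)\,dt\leq T^{2r-2s+o(1)}.
\]
Next, fix $\eps>0$ and take $\eta=T^{-1-\eps}$. By the second bound, the times $t\leq T$ are negligible in~\eqref{eq:lap}. Since $t^{2r}e^{-2\eta t}\leq C\eta^{-2r}$, it follows that
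\[
\int_T^{+\infty}p(t)\,dt\geq\eta^{2s+o(1)}=T^{-2s(1+\eps)+o(1)} .
\]
As $\eps$ is arbitrary and $2s=1+|d_2-2|$, Theorem~\ref{th:escape} is proved.\qed

\section{Appendix}
\subsection{The proof of Lemma~\ref{le:comp}}
Give $X$ a Euclidean norm. For signs $(s_x)_{x\in A}$, consider the polyhedra
\[
\mathcal P_x=\{\xi\in X:\ s_xp_x(\xi)\geq1,\ |q_x(\xi)-\omega_xp_x(\xi)|\leq\delta\}.
\]
Each $\mathcal P_x$ depends on $\omega$ only through $\omega_x$. The event of the lemma says that $\bigcap_{x\in A}\mathcal P_x$ is not empty for some choice of signs.

Let $\xi$ be the point of least norm in this intersection. It is a non-negative combination of inner normals to the constraints that are active at $\xi$. By Carath\'eodory's theorem for cones, $\dim X$ of these normals suffice. So there is $D\subset A$, with $|D|\leq\dim X$, such that $\xi$ is already the point of least norm in $\bigcap_{x\in D}\mathcal P_x$.

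Fix the signs and the set $D$; there are at most $4^{|A|}$ choices. Condition on $(\omega_x)_{x\in D}$. This determines $\xi$, which is a semi-algebraic, hence measurable, function of these variables. For $x\in A\setminus D$, the condition $\xi\in\mathcal P_x$ forces $|p_x(\xi)|\geq1$, and it forces $\omega_x$ to be within $\delta$ of $q_x(\xi)/p_x(\xi)$. By independence and (H1), this happens for all such $x$ with probability at most $(C\delta^\kappa)^{|A|-\dim X}$.\qed

\subsection{The proof of Lemma~\ref{le:mu}}
The proof of Lemma~\ref{le:cont} shows that $\mu$ continues analytically, without zeros, across $\R\setminus\mathcal T_{d_2}$. Near a point $e\in\mathcal T_{d_2}$, we use the branching form of the lattice Green function~\cite{IJ}:
\[
\frac1{\mu(e+\zeta)}=A(\zeta)+B(\zeta)\,\zeta^{d_2/2-1}L(\zeta).
\]
Here $A$ and $B$ are holomorphic near $0$, and $B(0)\neq0$. The function $L$ is $1$ for odd $d_2$ and $\ln\zeta$ for even $d_2$.

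For $d_2=1$, the explicit formula shows that $\mu(e+\zeta)$ is $\zeta^{1/2}$ times a non-vanishing holomorphic function. For $d_2=2$, one has $\mu(e+\zeta)=(A+B\ln\zeta)^{-1}$, hence
\[
\mu'(e+\zeta)\sim-\frac1{B(0)\,\zeta\ln^2\zeta}.
\]
For $d_2\geq3$, one has $A(0)\neq0$. Indeed, at $e=\pm d_2$, the number $A(0)$ is the integral of a function of constant sign. At the other points, $\im A(0)$ is $\pi$ times the density of states, which is positive. Therefore
\[
\mu(e+\zeta)=\frac1A-\frac B{A^2}\,\zeta^aL+O\big(|\zeta|^{2a}|L|^2\big),
\]
and the $r$-th derivative of $\zeta^aL$ is a non-zero multiple of $\zeta^{a-r}$.

These formulas hold in a sector that contains the closed upper half-plane, so they may be differentiated by Cauchy's estimates. All the assertions of the lemma follow.\qed

\end{document}
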